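\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\CO{\mathcal O}
\def\PT{\mathcal{PT}}
\def\eps{\varepsilon}
\def\re{\mathop{\rm Re}\nolimits}
\def\im{\mathop{\rm Im}\nolimits}
\def\arsinh{\mathop{\rm arsinh}\nolimits}

\title{$\PT$-symmetric double wells.\\ Non-analytic potentials and the barrier top}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $i\eps W$ be a $\PT$-symmetric perturbation of a semiclassical double well on the line. For analytic potentials and near a regular energy, Mecherout, Boussekkine, Ramond and Sj\"ostrand showed that the eigenvalues leave the real axis at an exponentially small $\eps$ and stay away from it up to a fixed $\eps_0$. We prove that this holds up to $\eps=ch^{1-1/s}$ in the Gevrey class $G^s$, and up to any multiple of $h\log(1/h)$ in $C^\infty$. These ranges are optimal. If $W$ changes sign in a well, real eigenvalues generically reappear beyond them. If $W$ keeps its sign near the well, they do not. For analytic potentials we also find the bifurcation threshold of every pair of eigenvalues, from the ground state to above the barrier top, by a single formula.
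\end{abstract}

\tableofcontents

\section{Introduction and results}\label{int}

The spectrum of a $\PT$-symmetric operator is symmetric about the real axis. Since the work of Bender and Boettcher \cite{BB}, much effort has gone into deciding when it lies on that axis. We consider this question, as $h\to0$, for
\[
P_\eps=-h^2\frac{d^2}{dx^2}+V_\eps(x),\qquad V_\eps=V_0+i\eps W,
\]
with $V_0$ even and $W$ odd.

For analytic potentials, the answer near a regular energy is known for $|\eps|\le\eps_0$, with $\eps_0$ independent of $h$. In a simple well the eigenvalues are real (Boussekkine and Mecherout \cite{BM}). In a double well they come in pairs, and each pair is real up to an exponentially small threshold and non-real from there to $\eps_0$ (Mecherout, Boussekkine, Ramond and Sj\"ostrand \cite{MBRS}). With Benbernou, the same authors obtained the bifurcation for smooth potentials in any dimension \cite{BBMRS}. There $\eps$ has to be small compared with the distance between the pairs, which on the line means $|\eps|\ll h$.

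We answer two questions left by these works. Is analyticity needed when $h\lesssim|\eps|\le\eps_0$? And how does the double well behaviour turn into the simple well behaviour as the energy crosses the top of the barrier?

The following assumption is in force throughout, with $\langle x\rangle=(1+x^2)^{1/2}$.
\begin{description}
\item[(A1)] $V_0,W\in C^\infty(\R;\R)$, $V_0$ is even and $W$ is odd. For some $m_0>0$ and all $k$, both $V_0^{(k)}$ and $W^{(k)}$ are $\CO(\langle x\rangle^{m_0-k})$, and $V_0\ge\langle x\rangle^{m_0}/C$ for large $|x|$.
\end{description}
For small real $\eps$, the operator $P_\eps$ with domain $\{u\in H^2;\ \langle x\rangle^{m_0}u\in L^2\}$ has discrete spectrum and is unitarily equivalent to $P_{-\eps}$. The real and imaginary parts of $(P_\eps u|u)$ show that eigenvalues with bounded real part satisfy
\begin{equation}\label{int.1}
\re E\ge\min V_0,\qquad \im E=\CO(\eps).
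\end{equation}

We begin near a regular energy $E_0$. Let $1\le s\le\infty$.
\begin{description}
\item[(A2)] $V_0-E_0$ has exactly four zeros $\alpha_0<\beta_0<-\beta_0<-\alpha_0$, all simple.
\item[(A3)$_s$] $V_0$ and $W$ are of Gevrey class $G^s$ near $[\alpha_0,-\alpha_0]$, that is, their $k$-th derivatives are bounded there by $C^{k+1}k!^s$. For $s=\infty$ there is no condition.
\item[(A4)] $A(E_0)\ne0$, where $A(E)=\int W(x)(E-V_0(x))^{-1/2}dx$, the integral being over the left well $\{x<0;\ V_0(x)<E\}$.
\end{description}
The setting of \cite{MBRS} is $s=1$. When $E$ is real and close to $E_0$, and $\eps$ is small and imaginary, the real function $V_\eps-E$ has four zeros $\alpha<\beta<\beta'<\alpha'$. We put
\[
I(E,\eps)=\int_\alpha^\beta(E-V_\eps)^{1/2}dx,\qquad J(E,\eps)=\int_\beta^{\beta'}(V_\eps-E)^{1/2}dx .
\]
We extend $I,J$ to complex $(E,\eps)$, holomorphically if $s=1$ and almost holomorphically if $s>1$. In the domains used below, two such extensions differ by $\CO(h^\infty)$. We write $f^\dagger(E,\eps)=\overline{f(\bar E,\bar\eps)}$, and
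\[
r_s(h)=h^{1-1/s}\quad(s<\infty),\qquad r_\infty(h)=h\log(1/h).
\]

\begin{theorem}\label{th1}
Assume (A1), (A2) and (A3)$_s$. There are $\delta,c,C>0$, with $c$ arbitrarily large if $s=\infty$, such that the following holds for small $h$.

(i) On $\Omega=\{|\re E-E_0|<3\delta,\ |\im E|<Cc\,r_s(h),\ |\eps|<c\,r_s(h)\}$ there are holomorphic functions $\widetilde I=I+\CO(h^2)$ and $\widetilde J=J+\CO(h^2)$ such that, for real $\eps$, the eigenvalues of $P_\eps$ in this region are the zeros of
\begin{equation}\label{int.2}
\cos(\widetilde I/h)\cos(\widetilde I^\dagger/h)-\tfrac14e^{-2\widetilde J/h}\sin(\widetilde I/h)\sin(\widetilde I^\dagger/h),
\end{equation}
with the same multiplicities.

(ii) Let $\eps$ be real, $|\eps|<c\,r_s(h)$. Let $\widetilde E_n(\eps)$ solve $\widetilde I=(n+\frac12)\pi h$, for the integers $n$ with $|\widetilde E_n(0)-E_0|\le2\delta$. Let $D_n$ be the disc with centre $\widetilde E_n$ and radius $Che^{-\re J(\widetilde E_n,\eps)/h}$. Then $D_n$ and its complex conjugate together contain exactly two eigenvalues. Every eigenvalue with $|\re E-E_0|\le\delta$ belongs to one of these pairs.

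(iii) If (A4) also holds, there is a threshold
\begin{equation}\label{int.3}
\eps_n=(1+\CO(h))\,\frac{h\,e^{-J(E,0)/h}}{|A(E)|},\qquad E=\widetilde E_n(0),
\end{equation}
such that the eigenvalues of the $n$-th pair are real and distinct for $|\eps|<\eps_n$, equal for $|\eps|=\eps_n$, and non-real for $\eps_n<|\eps|<c\,r_s(h)$.
\end{theorem}

Whether one can go beyond $r_s(h)$ depends on the sign of $W$. To state this, fix a compact symmetric interval $X$ near which (A3)$_s$ holds and whose interior contains $[\alpha_0,-\alpha_0]$. Let $\mathcal X_s$ be the space of pairs $(v,w)$ of real smooth functions supported in $X$, with $v$ even and $w$ odd. For $s=\infty$ it carries the $C^\infty$ topology. For $s<\infty$ we require the norm $\|v\|+\|w\|$ to be finite, where
\begin{equation}\label{int.4}
\|v\|=\sum_{k\ge0}\frac{\sup|v^{(k)}|}{R^kk!^s}
\end{equation}
and $R\ge1$ is so large that $V_0$ and $W$ have finite norm on $X$.

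\begin{theorem}\label{th2}
Assume (A1), (A2) and (A4).

(i) Suppose that $W$ does not change sign in some neighborhood of $[\alpha_0,\beta_0]$. Then there are $\delta,\eps_0>0$ such that $P_\eps$ has no eigenvalue in $[E_0-\delta,E_0+\delta]$ when $h$ is small and $h\le|\eps|\le\eps_0$.

(ii) Suppose that $W$ changes sign in $]\alpha_0,\beta_0[$ and that (A3)$_s$ holds with $s>1$. If $s<\infty$, let $\hat\eps(h)=C_1h^{1-1/s}$ with $C_1$ large enough. If $s=\infty$, let $\hat\eps(h)\to0$ be any function with $\hat\eps(h)/r_\infty(h)\to\infty$. Then for all $(v,w)$ in a dense $G_\delta$ subset of a neighborhood of $0$ in $\mathcal X_s$, the pair $(V_0+v,W+w)$ satisfies (A1)--(A4), and $E_0$ is an eigenvalue of the corresponding operator for a sequence of parameters $(h,\eps)$ with
\[
h\to0,\qquad h\le\eps\le\hat\eps(h).
\]
\end{theorem}

So the non-reality theorem of \cite{MBRS} fails in every class $G^s$ with $s>1$. The range in Theorem \ref{th1} is optimal, up to the value of $c$ when $s<\infty$. The two cases are essentially exhaustive: if the hypothesis of (i) fails, then (ii) applies at every energy slightly above $E_0$.

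We now let the energy run from the bottom of the wells to above the barrier. Instead of (A2)--(A4) we assume:
\begin{description}
\item[(A5)] $V_0(0)=0$, and $\{V_0\le0\}$ is an interval near which $V_0$ and $W$ are analytic. The critical points of $V_0$ in it are a nondegenerate maximum at $0$ and nondegenerate minima at $\pm x_0$, $x_0<0$, with value $E_{\min}$.
\item[(A6)] $A(E)\neq0$ for $E_{\min}\le E\le0$.
\end{description}
Put $B=i(I-I^\dagger)$, so that $B=\eps A(E)+\CO(\eps^3)$. We shall see that $B$, and hence $A$, extends holomorphically across $E=E_{\min}$ and $E=0$. The action $J$ extends across $E=0$, where it changes sign. Let
\[
g(\nu)=\frac{\sqrt{2\pi}\,(\nu/e)^\nu}{\Gamma(\nu+\frac12)},\qquad g_n=g(n+\tfrac12).
\]
Thus $g_0=\sqrt{\pi/e}$ and $g_n\to1$. Let $\lambda_0<\lambda_1<\cdots$ be the eigenvalues of $P_0$.

\begin{theorem}\label{th3}
Assume (A1), (A5) and (A6). There are $\delta,\eps_0,C>0$ such that the following holds for small $h$ and every $n\ge0$ with $\lambda_{2n}\le\delta$. Follow $\lambda_{2n}$ and $\lambda_{2n+1}$ continuously as $\eps$ increases from $0$ to $\eps_0$. Then one of two things happens:
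\begin{itemize}
\item they remain real and simple;
\item they are real and simple for $\eps<\eps_n$, meet at a double eigenvalue $E_n$ for $\eps=\eps_n$, and are non-real for $\eps_n<\eps\le\eps_0$.
\end{itemize}
The second case occurs whenever $\lambda_{2n}\le\eps_0/C$. In that case we have, as $h\to0$ and uniformly in $n$,
\begin{align}
|B(E_n,\eps_n)|&=(1+o(1))\,h\arsinh\big(g_ne^{-J(E_n,\eps_n)/h}\big),\label{int.5}\\
\eps_n&=\big(1+o(1)+\CO(\eps_n)\big)\frac h{|A(\lambda_{2n})|}\arsinh\big(g_ne^{-J(\lambda_{2n},0)/h}\big).\label{int.6}
\end{align}
For fixed $\eps\in\,]0,\eps_0]$, the lowest real eigenvalue of $P_\eps$ is $E_*(\eps)+\CO(h)$, where $E_*$ is the solution of $J+|B|=0$. It satisfies
\begin{equation}\label{int.7}
E_*(\eps)=\pi^{-1}|2V_0''(0)|^{1/2}|A(0)|\,\eps+\CO(\eps^2).
\end{equation}
\end{theorem}

The threshold is therefore exponentially small below the barrier top, of order $h$ at the top, and of order $\lambda_{2n}$ above it. The real spectrum begins at a height of order $\eps$ above the top, although the critical value of $V_\eps$ moves only by $\CO(\eps^2)$. For $V_0=0.05x^4-0.5x^2$ and $W=x$, the example plotted in \cite[Figure 1]{MBRS}, one finds $A\equiv-\pi\sqrt5$ and $E_*(\eps)=\sqrt{10}\,\eps+\CO(\eps^2)$.

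\begin{remark}
We keep only leading terms, whereas \cite{MBRS} gives complete expansions in its setting. We do not treat the critical energies for non-analytic potentials.
\end{remark}

Let us indicate the other work on which we draw. The exponent $1-1/s$ was found, and shown to be optimal, by Rouleux \cite{Ro1,Ro2} for resonance-free regions. See Xiong \cite{Xi} for the boundary of the pseudospectrum. Analytic approximations depending on $h$ are used for resonances in \cite{MRS}. Theorem \ref{th2}(ii) is an instance of spectral instability under non-analytic perturbations, as studied by Hager \cite{Ha}, N\'ed\'elec \cite{Ne} and Sj\"ostrand \cite{Sj}. Our perturbations are built by gluing solutions.

For selfadjoint double wells, quantization conditions near the barrier top go back at least to Connor \cite{Co}, with proofs by G\'erard and Grigis \cite{GG}, and $g_n$ is Furry's factor \cite{Fu}. Hitrik and Sj\"ostrand \cite{HS} studied non-selfadjoint spectra near a saddle point in a two-dimensional problem. Bifurcation conditions are known for particular $\PT$-symmetric models, such as a quartic oscillator (Delabaere and Pham \cite{DP}) and the complex Airy operator (Shkalikov and Tumanov \cite{ST}). The quartic double well is treated by formal semiclassical methods in \cite{CLC}.

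Section \ref{wkb} contains two WKB lemmas, and Section \ref{qc} an exact quantization condition. Its coefficients are computed in Section \ref{st} near a regular energy and in Section \ref{cr} near the critical ones. Theorems \ref{th1} and \ref{th3} are proved in Section \ref{ev}, and Theorem \ref{th2} in Section \ref{op}.

\section{Two lemmas from the complex WKB method}\label{wkb}

Consider the equation $h^2v''=Qv$, with $Q$ holomorphic. Given a branch of $Q^{1/4}$, we say that $v$ has \emph{amplitude} $a(1+\CO(\eta))$ at a point if, at that point,
\[
v=aQ^{-1/4}(1+\CO(\eta)),\qquad hv'=aQ^{1/4}(1+\CO(\eta)).
\]
A path on which $Q\ne0$, with a continuous branch of $Q^{1/4}$, is \emph{progressive} if $\re(Q^{1/2}dz)\ge0$ along it, and \emph{strictly progressive} if the inequality is strict. The first lemma is the Liouville--Green approximation \cite[Chapter 6]{Ol}.

\begin{lemma}\label{LG}
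Suppose that on a progressive path
\[
h\sup|Q'||Q|^{-3/2}+h\int\big(|Q''||Q|^{-3/2}+|Q'|^2|Q|^{-5/2}\big)|dz|\le\eta\le1 .
\]
A solution with amplitude $1+\CO(\eta)$ at the initial point has amplitude $\exp(\frac1h\int Q^{1/2}dz)(1+\CO(\eta))$ at the final point.
\end{lemma}

\begin{proof}
As a function of $\xi=\int Q^{1/2}dz$, $Y=Q^{1/4}v$ solves $Y''=(h^{-2}+\psi)Y$, with $h\int|\psi\,d\xi|=\CO(\eta)$. Hence
\[
Y(\xi)=(1+\CO(\eta))e^{\xi/h}+\CO(\eta)e^{-\xi/h}+h\int_0^\xi\sinh\frac{\xi-t}h\,\psi(t)Y(t)\,dt .
\]
As $\re\xi$ is nondecreasing, Gronwall's lemma gives $e^{-\xi/h}Y=1+\CO(\eta)$. Differentiating the equation gives the same for $e^{-\xi/h}hY'$.
\end{proof}

The second lemma allows the path to pass between two coalescing turning points. Let
\begin{equation}\label{wkb.1}
q(t)=\kappa+t^2b(t),
\end{equation}
where $b$ is holomorphic for $|t|<2t_0$, $b(0)=1$, $|b-1|\le\frac1{10}$, and $\kappa\in\C$ is small. Put
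\[
\mu=\frac1{\pi i}\oint_{|t|=t_0}q^{1/2}dt=\kappa+\CO(\kappa^2),\qquad
\Xi=\int_{-t_0}^{t_0}q^{1/2}dt+\frac\mu2\log\frac\mu{2e}.
\]
In $\mu$ we use the branch close to $t$. In $\Xi$ we use principal branches, at first for $|\arg\kappa|\le2\pi/3$. When $\kappa$ turns once around $0$, the two zeros of $q$ are exchanged and the integral in $\Xi$ changes by the period $-i\pi\mu$. So $\Xi$ is single valued and bounded, hence holomorphic at $\kappa=0$. It is also holomorphic in any parameter on which $b$ depends holomorphically.

\begin{lemma}\label{We}
Let $\nu=\mu/2h$. A solution of $h^2v''=qv$ with amplitude $1+\CO(h)$ at $-t_0$ has amplitude $T(1+o(1))$ at $t_0$, for the principal branch of $q^{1/4}$, where
\[
T=\frac{\sqrt{2\pi}\,h^{-\nu}}{\Gamma(\nu+\frac12)}\,e^{\Xi/h}.
\]
This holds as $h\to0$, uniformly in $b$ and in small $\kappa$ with $\re\nu\ge-\frac14$. If $|\arg\kappa|\le2\pi/3$, then $T=g(\nu)\exp(\frac1h\int_{-t_0}^{t_0}q^{1/2}dt)$.
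\end{lemma}

\begin{proof}
The last statement is the definition of $\Xi$. For the first, it suffices to consider sequences along which $|\nu|\to\infty$ or $\nu$ converges.

If $|\nu|\to\infty$, then $|\arg\kappa|\le2\pi/3$, so $q$ avoids $]-\infty,0]$ and $|q|\asymp|\kappa|+t^2$. Lemma \ref{LG} applies with $\eta=\CO(1/|\nu|)$, and $g(\nu)\to1$ by Stirling's formula.

Suppose that $\nu\to\nu_0$, and fix a large $y_0$. On the two intervals $y_0\sqrt h\le|t|\le t_0$, Lemma \ref{LG} applies with $\eta=\CO(y_0^{-2})$. Moreover
\begin{equation}\label{wkb.2}
\frac1h\int_{y_0\sqrt h\le|t|\le t_0}q^{1/2}dt=\frac\Xi h-y_0^2-\nu\log(2hy_0^2)+\CO(y_0^{-2})+o(1).
\end{equation}
Indeed, by Taylor's formula in $\kappa$, both sides are affine in $\kappa/h$ up to such errors. It is therefore enough to take $\kappa=h$ and $\kappa=2h$. Then (\ref{wkb.2}) follows from
\[
\int_{-y_0}^{y_0}(y^2+2\nu)^{1/2}dy=y_0^2+\nu\log(2ey_0^2/\nu)+\CO(y_0^{-2}).
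\]

On the middle interval put $t=y\sqrt h$. The equation tends to $v''=(y^2+2\nu_0)v$, which is solved by the parabolic cylinder function $D(y)=D_{-\nu_0-1/2}(-\sqrt2\,y)$. It has the classical asymptotics, which may be differentiated,
\[
D(y)\sim(\sqrt2|y|)^{-\nu_0-\frac12}e^{-y^2/2},\qquad
D(y)\sim\frac{\sqrt{2\pi}}{\Gamma(\nu_0+\frac12)}(\sqrt2y)^{\nu_0-\frac12}e^{y^2/2},
\]
as $y\to-\infty$ and $y\to+\infty$ respectively. The last coefficient is not zero. Decompose the Cauchy data at $-y_0$ in the basis $D(y)$, $D(-y)$. The second component is relatively small for large $y_0$, and it is smaller still at $y_0$. So the middle interval multiplies the amplitude by $\sqrt{2\pi}\,(2y_0^2)^{\nu_0}e^{y_0^2}/\Gamma(\nu_0+\frac12)$, with a relative error that tends to $0$ when $h\to0$ and then $y_0\to\infty$. Together with (\ref{wkb.2}) this proves the lemma.
\end{proof}

\section{The quantization condition}\label{qc}

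From now on $Q=V_\eps-E$, and $[v,w]=h(v'w-vw')$ denotes the Wronskian. As in \cite{MBRS}, we use the commuting involutions
\[
v^*(z,E,\eps)=\overline{v(\bar z,\bar E,-\bar\eps)},\qquad v^\dagger(z,E,\eps)=\overline{v(-\bar z,\bar E,\bar\eps)}.
\]
Both fix $Q$, so they act on solutions. We have $[v,w]^*=[v^*,w^*]$ and $[v,w]^\dagger=-[v^\dagger,w^\dagger]$.

Fix a point $x_\ell$ to the left of the wells, so close to them that (A3)$_s$, or the analyticity in (A5), holds near $[x_\ell,-x_\ell]$. For the parameters under consideration, $\re Q\ge\langle x\rangle^{m_0}/C$ on $]-\infty,x_\ell]$. The Lax--Milgram lemma gives a unique solution $u$, square integrable near $-\infty$, with $u(x_\ell)=1$. It is holomorphic in $(E,\eps)$, it satisfies $u^*=u$, and
\begin{equation}\label{qc.1}
h^2\re u'(x_\ell)=\int_{-\infty}^{x_\ell}\big(|hu'|^2+\re Q\,|u|^2\big)dx>0 .
\end{equation}
The solution $u^\dagger$ decays at $+\infty$. Hence the eigenvalues of $P_\eps$ are the zeros of
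\[
F=[u,u^\dagger].
\]
The algebraic multiplicity is the order of the zero. This is proved in \cite[Section 6]{MBRS} by an argument which does not use analyticity in $x$. For real $(E,\eps)$ we have $F=2h\re(u'(0)\overline{u(0)})$.

Let $w_+$ be a solution depending holomorphically on $(E,\eps)$ in a convex domain invariant under both involutions, and let $w_-=w_+^*$. Suppose that $a_\pm=[u,w_\pm]$ do not vanish. For $j,k\in\{+,-\}$ put
\[
y_\pm=w_\pm/a_\pm,\qquad \omega=[y_+,y_-],\qquad H_{jk}=[y_j,y_k^\dagger].
\]
Suppose also that $H_{++}$ and $H_{--}$ do not vanish, and are positive for real $(E,\eps)$. Define
\[
N=(H_{++}H_{--})^{1/2},\quad e^\Lambda=\frac{H_{++}}N,\quad Z=-\frac{H_{-+}}N,\quad K=\frac{\omega\omega^\dagger}{N^2},
\]
with $N>0$ and $\Lambda$ real for real $(E,\eps)$.

\begin{proposition}\label{exact}
$\Lambda$ is odd in $\eps$, while $Z$ and $K$ are even. We have
\begin{equation}\label{qc.2}
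ZZ^\dagger=1+K,\qquad NKF=2\cosh\Lambda+Z+Z^\dagger .
\end{equation}
\end{proposition}

\begin{proof}
We have $H_{jk}^\dagger=H_{kj}$ and $H_{jk}^*=H_{-j,-k}$. Hence $H_{jk}(E,-\eps)=H_{-k,-j}(E,\eps)$, which gives the parities of $\Lambda$ and $Z$. Next,
\[
H_{++}H_{--}-H_{+-}H_{-+}=[y_+,y_-][y_+^\dagger,y_-^\dagger]=-\omega\omega^\dagger .
\]
This is the first identity, and it shows that $K$ is even. Finally $[u,y_\pm]=1$ gives $\omega u=y_+-y_-$. Therefore $\omega\omega^\dagger F=H_{++}+H_{--}-H_{+-}-H_{-+}$.
\end{proof}

For real $(E,\eps)$ we have $K\ge0$, and we can write $Z=(1+K)^{1/2}e^{-i\Theta}$ with $\Theta$ real and even in $\eps$. Then $NKF=2f$, where
\begin{equation}\label{qc.3}
f=\cosh\Lambda+(1+K)^{1/2}\cos\Theta .
\end{equation}
Since these identities are exact, it will be enough to know each Wronskian with a small relative error, even when $K$ is exponentially small or large.

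\section{WKB analysis in a thin strip}\label{st}

In this section we assume (A2) and (A3)$_s$, and we take $x_\ell$ in the interior of $X$.

\subsection{Holomorphic approximation}

\begin{lemma}\label{app}
Let $\rho=c_0r_s(h)$, where $c_0>0$ is small if $s<\infty$ and arbitrary if $s=\infty$. There are holomorphic functions $V_0^\sharp$, $W^\sharp$ on $X+i[-\rho,\rho]$, real on $X$, even and odd respectively, all of whose derivatives are bounded uniformly in $h$ (and in $c_0$), such that
\[
V_0^\sharp-V_0,\ W^\sharp-W=\CO(h^\infty)e^{-\rho/h}\quad\text{in }C^\infty(X).
\]
\end{lemma}

\begin{proof}
For $s=1$ take $V_0$ and $W$ themselves. For $s>1$, multiply them by an even $G^s$ cutoff equal to $1$ near $X$, and truncate the Fourier transforms.

If $s<\infty$, the transforms are $\CO(e^{-4c_0|\xi|^{1/s}})$ for small $c_0$. We keep the frequencies $|\xi|\le1/h$, for which $\rho|\xi|\le c_0|\xi|^{1/s}$. The discarded part is $\CO(e^{-2c_0h^{-1/s}})=\CO(e^{-2\rho/h})$.

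If $s=\infty$, we keep $|\xi|\le1/\rho$. The discarded part is $\CO(h^\infty)$, and $e^{-\rho/h}=h^{c_0}$.
\end{proof}

Fix a compact interval $X_0\subset\,]\alpha_0,\beta_0[$, an interior point $x_0$ of it, and small constants $\delta$ and $c_1\gg c_2\gg c_3$. When $s=\infty$ they do not depend on $c_0$. We work in the domain
\begin{equation}\label{st.1}
|\re E-E_0|<4\delta,\qquad \sigma:=|\im E|+|\eps|<c_3\rho .
\end{equation}

\subsection{The approximate equation}

In this subsection $Q$ stands for $Q^\sharp=V_0^\sharp+i\eps W^\sharp-E$. By Rouch\'e's theorem it has simple zeros $\alpha,\beta$ near $\alpha_0,\beta_0$, with imaginary parts $\CO(\sigma)$. Put
\[
k=(-Q)^{1/2},\quad \varphi(z)=\int_\alpha^zk,\quad I=\varphi(\beta),\quad S=\int_{x_\ell}^\alpha Q^{1/2},\quad J_0=\int_\beta^0Q^{1/2},
\]
and $J=J_0+J_0^\dagger$. The square roots are positive on the intervals of integration when $\sigma=0$. These actions have bounded derivatives of all orders in $(E,\eps)$, as one sees from (\ref{st.2}) below. For real $E$ and imaginary $\eps$, $I$ and $J$ agree to $\CO(h^\infty)$, with all derivatives, with the actions of Section \ref{int}. By Taylor's formula they agree to $\CO(h^\infty)$ in (\ref{st.1}).

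\begin{lemma}\label{airy}
Let $v\not\equiv0$ solve $h^2v''=Qv$ with $\re(v'\bar v)(x_\ell)\ge0$. Put
\[
\gamma_v=\tfrac12\big(Q^{1/4}v+Q^{-1/4}hv'\big)(x_\ell)\,e^{S/h}.
\]
Then $|\gamma_v|\asymp(|v|+|hv'|)(x_\ell)\,e^{\re S/h}$, and on $X_0+i[-c_1\rho,c_1\rho]$,
\[
(v,hv')=\gamma_v\sum_\pm e^{\mp i\pi/4}e^{\pm i\varphi/h}\big((k^{-1/2},\pm ik^{1/2})+\CO(h)\big).
\]
\end{lemma}

\begin{proof}
The first statement holds because $Q(x_\ell)$ is close to a positive number. For the second we use Langer's method (cf. \cite[Chapter 11]{Ol}) and check that it works in the thin strip.

Let $\mathcal R$ be the rectangle $|\im z|\le\rho$ over an interval which has $x_\ell$ and $X_0$ in its interior and stops before $\beta_0$. Write $Q=(\alpha-z)Q_1$. Since $\mathcal R$ is convex, $Q_1$ has bounded derivatives, and it is $\CO(\rho)$-close to a function bounded below by a positive constant. The function
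\begin{equation}\label{st.2}
\zeta(z)=(\alpha-z)\Big(\frac32\int_0^1t^{1/2}Q_1(\alpha+t(z-\alpha))^{1/2}dt\Big)^{2/3}
\end{equation}
satisfies $\zeta\zeta'^2=Q$ and has bounded derivatives. Also $\re\zeta'\le-1/C$, and $\im\zeta=\CO(\sigma)$ on the real axis. So $\zeta$ is injective, and $\mp\im\zeta\ge\rho/C$ when $\im z=\pm\rho$. For $z$ as in the statement, $\zeta(\mathcal R)$ therefore contains the broken line from $\zeta_\ell=\zeta(x_\ell)$ to $0$ and then to $\zeta(z)$. Along this line $\mathcal E(\zeta)=\exp(-\frac2{3h}\re\zeta^{3/2})$ is nondecreasing.

The function $Y=(-\zeta')^{1/2}v$ solves $Y''=(h^{-2}\zeta+\psi)Y$ with $\psi$ bounded. Choose the sign so that the line lies in the sector $-\pi/3\le\pm\arg\zeta\le\pi$, and put
\[
Y_0=\mathrm{Ai}(h^{-2/3}\zeta),\quad Y_1=\mathrm{Ai}(e^{\mp2\pi i/3}h^{-2/3}\zeta),\quad m=(1+h^{-2/3}|\zeta|)^{-1/4}.
\]
In that sector $|Y_0|\le Cm\mathcal E$ and $|Y_1|\le Cm/\mathcal E$. The derivatives obey the same bounds with $h^{-2/3}/m$ in place of $m$. Variation of constants gives
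\[
Y=b_0Y_0+b_1Y_1+\int_{\zeta_\ell}^\zeta\mathcal K(\zeta,t)\psi(t)Y(t)\,dt,\qquad
|\mathcal K(\zeta,t)|\le Ch^{2/3}m(\zeta)m(t)\frac{\mathcal E(\zeta)}{\mathcal E(t)}.
\]
The Cauchy data at $\zeta_\ell$ and the first statement give $b_0=2\sqrt\pi h^{-1/6}\gamma_v(1+\CO(h))$ and $|b_1|\le C|b_0|\mathcal E(\zeta_\ell)^2$. Since $h^{2/3}\int m^2|dt|=\CO(h)$, Gronwall's lemma bounds the integral by $\CO(h)|b_0|m\mathcal E$, with the corresponding bound for its derivative. At the final point $b_1Y_1$ is exponentially smaller than this. The lemma now follows from the asymptotics of $\mathrm{Ai}$ and $\mathrm{Ai}'$ near the negative axis, because $\frac23(-\zeta)^{3/2}=\varphi$.
\end{proof}

Let $w_+$ be the solution with Cauchy data $e^{i\varphi/h}(k^{-1/2},ik^{1/2})$ at $x_0+ic_1\rho$, and let $w_-=w_+^*$. Near $X_0$ we have $\re\varphi'\ge1/C$, and $\im\varphi=\CO(\sigma)$ on the real axis. So straight segments in the $\varphi$-plane join $x_0+ic_1\rho$ to all points of $X_0+i[-c_2\rho,c_2\rho]$ within the strip, and $\im\varphi$ decreases along them. By Lemma \ref{LG},
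\begin{equation}\label{st.3}
(w_\pm,hw_\pm')=e^{\pm i\varphi/h}\big((k^{-1/2},\pm ik^{1/2})+\CO(h)\big)\quad\text{on }X_0+i[-c_2\rho,c_2\rho].
\end{equation}
In particular $[w_+,w_-]=2i+\CO(h)$. For $v$ as in Lemma \ref{airy}, we compute $[v,w_\pm]$ at $x_0\pm ic_2\rho$, where $|e^{\pm i\varphi/h}|\le1$. This gives
\begin{equation}\label{st.4}
[v,w_\pm]=2e^{\mp i\pi/4}\gamma_v(1+\CO(h)).
\end{equation}
The mirror image of Lemma \ref{airy} starts from $x=0$ and crosses $\beta$, with $I-\varphi$ in place of $\varphi$. When $\re(v'\bar v)(0)\le0$, it gives in the same way
\[
[w_\pm,v]=e^{\pm i\pi/4}e^{(\pm iI+J_0)/h}\big(Q^{1/4}v-Q^{-1/4}hv'\big)(0)\,(1+\CO(h)).
\]
Taking $(v,hv')(0)=(0,-1)$ and $(1,0)$, we get
\begin{equation}\label{st.5}
(w_\pm,hw_\pm')(0)=e^{\pm i\pi/4}e^{(\pm iI+J_0)/h}\big((Q(0)^{-1/4},Q(0)^{1/4})+\CO(h)\big).
\end{equation}

\subsection{The true equation}

Put $q_0=V_0-\re E$ and $d(x,y)=|\int_x^y\max(q_0,0)^{1/2}|$. Let $T(x,y)$ and $T^\sharp(x,y)$ be the matrices which carry $(v,hv')$ from $y$ to $x$, for the true and the approximate equation.

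\begin{lemma}\label{real}
For $x,y\in[x_\ell,0]$, $|\re E-E_0|<4\delta$ and $\sigma\le1$,
\begin{equation}\label{st.6}
\|T(x,y)\|+\|T^\sharp(x,y)\|\le Ch^{-C}e^{(d(x,y)+C\sigma)/h}.
\end{equation}
In the domain (\ref{st.1}), $\|T(x,y)-T^\sharp(x,y)\|=\CO(h^\infty)e^{(d(x,y)-\rho/2)/h}$.
\end{lemma}

\begin{proof}
For a solution of either equation, $\mathcal N=(|q_0|+h)|v|^2+|hv'|^2$ satisfies
\[
\frac{|\mathcal N'|}{\mathcal N}\le\frac{|q_0'|}{|q_0|+h}+\frac2h\max(q_0,0)^{1/2}+\frac{C(h+\sigma)}{h|q_0|^{1/2}} .
\]
The zeros of $q_0$ are simple, so integration gives (\ref{st.6}). The second estimate follows from Duhamel's formula and Lemma \ref{app}, since $d$ is additive and $c_3$ is small.
\end{proof}

We now let $w_\pm$ be the solutions of the true equation with the same Cauchy data at $x_0$ as before. We compare $u$ with the solution of the approximate equation that has the same data at $x_\ell$. Lemma \ref{airy} applies to the latter by (\ref{qc.1}). We have
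\[
\re S=d(x_\ell,x_0)+\CO(\sigma+h),\qquad \re J_0=d(x_0,0)+\CO(\sigma+h),
\]
and $\im I$ and $\im\varphi(x_0)$ are $\CO(\sigma)$. By Lemma \ref{real}, passing to the true equation therefore produces relative errors $\CO(h^\infty)$ in (\ref{st.4}) for $v=u$, and in (\ref{st.5}). Computing $H_{jk}$ at $x=0$, and identifying signs with $\pm1$, we find
\[
\omega=\frac{i+\CO(h)}{2\gamma_u^2},\qquad
H_{jk}=\frac{jk+\CO(h)}{2\gamma_u\gamma_u^\dagger}\,e^{(i(jI-kI^\dagger)+J)/h}.
\]
This proves the following.

\begin{proposition}\label{reg}
Proposition \ref{exact} applies in the domain (\ref{st.1}). There $\Theta$ extends holomorphically, and
\[
h\Lambda=i(I-I^\dagger)+\CO(h^2),\quad h\Theta=I+I^\dagger+\CO(h^2),\quad K=e^{-2J/h}(1+\CO(h)).
\]
\end{proposition}

\section{WKB analysis at the critical energies}\label{cr}

We now assume (A5). In this section ``near $E$'' means in a complex neighborhood of $(E,0)$ which is independent of $h$. Written as contour integrals, $I$ is holomorphic near $E_{\min}$ and $J$ is holomorphic near $0$. The latter is even in $\eps$, and
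\begin{equation}\label{cr.1}
J=-\pi|2V_0''(0)|^{-1/2}E+\CO(|E|^2+|\eps|^2).
\end{equation}

\begin{proposition}\label{crit}
Proposition \ref{exact} applies in a fixed neighborhood $\mathcal U$ of $[E_{\min},0]\times\{0\}$. The function $B$ is holomorphic in $\mathcal U$, and:
\begin{itemize}
\item[(a)] $h\Lambda=B+\CO(h^2)$ in $\mathcal U$.
\item[(b)] $K=e^{-2J/h}(1+\CO(h))$ near every $E\in\,]E_{\min},0]$.
\item[(c)] $K=\CO(e^{-1/Ch})$ near $E_{\min}$. If moreover $E,\eps$ are real, $E\ge E_{\min}+h/C$ and $|\eps|\le h^2$, then $K=|g(I/\pi h)|^2e^{-2J/h}(1+o(1))$.
\item[(d)] $Z=e^{-i(I+I^\dagger)/h}(1+\CO(h))$ near every $E\in[E_{\min},0[$.
\item[(e)] Near $0$, put $\nu=iJ/\pi h$. There is a holomorphic function $\Sigma$, independent of $h$, such that uniformly for $\re\nu\ge-\frac14$,
\[
Z=\frac{\sqrt{2\pi}\,h^{-\nu}}{\Gamma(\nu+\frac12)}\,e^{\Sigma/h}(1+o(1)).
\]
\end{itemize}
\end{proposition}

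\begin{proof}
\emph{The paths.} Fix a small $\rho>0$. Let $z_c(\eps)$ be the critical point of $V_\eps$ close to $x_0$ or to $0$, and put respectively
\[
\tau=-i\big(V_\eps''(z_c)/2\big)^{-1/4},\qquad \tau=e^{i\pi/4}\big(-V_\eps''(z_c)/2\big)^{-1/4}.
\]
On the segment $z=z_c+\tau t$, $|t|\le t_0$, the equation becomes $h^2v''=qv$, where $q=\tau^2Q$ has the form (\ref{wkb.1}) with $\kappa=\tau^2Q(z_c)$. The period $\mu$ equals $2I/\pi$ in the first case and $2iJ/\pi$ in the second. We choose $t_0$ so that, for $\eps=0$, the first segment runs from $x_0+2i\rho$ to $x_0-2i\rho$, and the second from $-(1+i)\rho$ to $(1+i)\rho$. We call them the vertical and the diagonal segment. The endpoints of the vertical one are denoted by $z_+$ and $z_-=z_+^*$.

At $z_+$ we take $Q^{1/4}=e^{i\pi/4}k^{1/2}$, where $k=(-Q)^{1/2}$ is close to the positive axis. Let $w_+$ be the solution with amplitude exactly $1$ there, and let $w_-=w_+^*$. Consider the broken lines
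\[
z_+\to x_0+\tfrac\rho{10}+i\rho\to i\rho,\qquad
z_+\to x_0-\tfrac\rho{10}+i\rho\to x_\ell+\rho+i\rho\to x_\ell .
\]
We claim that they are strictly progressive when $\eps=0$ and $E\in[E_{\min},0]$.

On the first piece of each, $k^2=E-E_{\min}-\frac12V_0''(x_0)(z-x_0)^2(1+\CO(\rho))$ has argument less than $\frac14$ in modulus. Hence $\re(ik\,dz)>0$. On the horizontal pieces, $\im Q=\rho V_0'(x)+\CO(\rho^3|x|)$ has the sign of $V_0'(x)$. So $Q^{1/2}$ stays in the upper half-plane for $x<0$, and its real part has the sign of $V_0'(x)$, which is that of $dx$. At $i\rho$ we have $Q^{1/2}>0$. On the last piece of the second line, $Q^{1/2}$ is close to a negative number. This proves the claim.

By compactness, the claim persists in a neighborhood $\mathcal U$ and under small displacements of the vertices. Lemma \ref{LG} applies on these paths with $\eta=\CO(h)$.

\emph{Proof of (a).} On the first line $Q^{1/4}$ becomes the principal branch. On the second it arrives at $x_\ell$ as $i$ times the principal branch. Let $\xi_+$ be the integral of $Q^{1/2}$ along the second line, $\xi_-=\xi_+^*$, and $\gamma=(Q^{1/4}+Q^{-1/4}hu')(x_\ell)$ with principal branches. By (\ref{qc.1}), $|\gamma|\asymp1+|hu'(x_\ell)|$. Hence
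\[
a_\pm=\mp i\gamma\,e^{\xi_\pm/h}(1+\CO(h)).
\]
Along the first line and its conjugate, $y_\pm$ thus has amplitude
\begin{equation}\label{cr.2}
\pm i\gamma^{-1}e^{\phi_\pm(z)/h}(1+\CO(h)),\qquad \phi_\pm(z)=-\xi_\pm+\int_{z_\pm}^zQ^{1/2}.
\end{equation}
The points $\pm i\rho$ are fixed by $z\mapsto-\bar z$. Computing Wronskians there, we obtain
\[
H_{\pm\pm}=\frac{2+\CO(h)}{\gamma\gamma^\dagger}\,e^{\Delta_\pm/h},\qquad \Delta_\pm=\phi_\pm(\pm i\rho)+\phi_\pm(\pm i\rho)^\dagger .
\]
So Proposition \ref{exact} applies in $\mathcal U$. Near the energies in $]E_{\min},0[$ we may deform the contours onto the turning points. With $S$ as in Section \ref{st}, this gives
\begin{equation}\label{cr.3}
\phi_\pm(z)=-S\pm iI+\int_\beta^zQ^{1/2},\qquad \Delta_\pm=-S-S^\dagger\pm B+J .
\end{equation}
Hence $B=(\Delta_+-\Delta_-)/2$ extends to $\mathcal U$, and (a) holds.

\emph{Proof of (b) and (c).} For $E>E_{\min}$ and $\eps=0$, we have $\kappa>0$ on the vertical segment, which is therefore strictly progressive. Near such energies,
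\[
[w_+,w_-]=2i\exp\Big(\frac ih\int_{z_+}^{z_-}k\Big)(1+\CO(h)).
\]
By Cauchy's theorem, $\xi_++\xi_-=i\int_{z_+}^{z_-}k+2S$. So $\omega=2i\gamma^{-2}e^{-2S/h}(1+\CO(h))$, and (b) follows from (\ref{cr.3}). In the real range of (c), $\arg\kappa$ is small. Lemma \ref{We} then replaces $1+\CO(h)$ by $g(I/\pi h)(1+o(1))$ in this computation, which gives the formula in (c).

For the bound in (c), write
\[
K=\frac{[w_+,w_-][w_+,w_-]^\dagger}{[w_+,w_+^\dagger][w_-,w_-^\dagger]} .
\]
The numerator is $\CO(e^{C\rho/h})$, by Gronwall's lemma on the vertical segment. Near $E_{\min}$ the denominator is at least $e^{1/Ch}$ in modulus, since the first line crosses half of the barrier. Both constants $C$ are independent of $\rho$, and $\rho$ is small.

\emph{Proof of (d) and (e).} Formula (\ref{cr.2}) gives $y_-$ at the initial point $p_-$ of the diagonal segment, and $y_+^\dagger$ at its final point $p_+$. If the segment multiplies amplitudes by $T$, then computing $H_{-+}$ at $p_+$ gives, with the same relative error,
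\[
Z=T\exp\Big(\frac1h\big(\phi_-(p_-)+\phi_+^\dagger(p_+)-\tfrac12(\Delta_++\Delta_-)\big)\Big).
\]
For $E<0$ and $\eps=0$, we have $\kappa\in i\,]0,\infty[$, so the segment is strictly progressive. Lemma \ref{LG} and (\ref{cr.3}) give (d). Near $0$, Lemma \ref{We} gives (e).
\end{proof}

\section{The bifurcation of the eigenvalues}\label{ev}

\subsection{The real zeros}

Let $E$ and $\eps$ be real. We shall check that $\partial_E\Theta>0$, so that $(\Theta,\eps)$ can serve as coordinates. By (\ref{qc.3}), $f$ can vanish only in the \emph{cells} $|\theta|<\pi/2$, where $\theta=\Theta-(2n+1)\pi$. In the $n$-th cell, $f$ is a smooth positive multiple of
\[
\Phi(\theta,\eps)=\log\cosh\Lambda-M-\log\cos\theta,\qquad M=\tfrac12\log(1+K).
\]
The equation $f=0$ can also be written
\begin{equation}\label{ev.1}
\sinh^2\Lambda+\cosh^2\Lambda\,\tan^2\theta=K .
\end{equation}

\begin{lemma}\label{cell}
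Suppose that in a cell, for $|\eps|\le\eps_*$ and in the coordinates $(\theta,\eps)$,
\begin{gather}
|\partial_\theta\Lambda|\le C|\eps|,\qquad|\partial_\theta^2\Lambda|\le\tfrac1{10},\qquad h|\partial_\eps\Lambda|\ge1/C,\label{ev.2}\\
|\partial_\theta M|\le\tfrac1{10}\Big(\frac K{1+K}\Big)^{1/2},\qquad|\partial_\theta^2M|\le\tfrac1{10},\qquad h|\partial_\eps M|\le C|\eps|,\label{ev.3}
\end{gather}
and that $K>0$ for $\eps=0$. Let $h$ and $\eps_*$ be small in terms of $C$. Then either $f$ has exactly two zeros in the cell, both simple, for all $|\eps|\le\eps_*$, or there is $\eps_n\in\,]0,\eps_*]$ such that it has two simple zeros for $|\eps|<\eps_n$, one double zero for $|\eps|=\eps_n$, and none for $|\eps|>\eps_n$. At the double zero,
\begin{equation}\label{ev.4}
\sinh^2\Lambda=(1-\vartheta^2)K,\qquad 0\le\vartheta\le|\partial_\theta\Lambda|+(1+K^{-1})^{1/2}|\partial_\theta M|\le\tfrac15 .
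\end{equation}
\end{lemma}

\begin{proof}
We have $\partial_\theta^2\Phi\ge\frac45$, and $\Phi\to+\infty$ as $|\theta|\to\pi/2$. Since $\Lambda$ is odd in $\eps$, $\Phi$ is even in $\eps$ and $\Phi(0,0)<0$. For $\eps>0$,
\[
h\partial_\eps\Phi\ge C^{-1}\tanh(\eps/Ch)-C\eps>0 .
\]
So $\min_\theta\Phi$ increases strictly with $\eps>0$, which gives the alternative. At the double zero, $\partial_\theta\Phi=0$ reads $\tan\theta=\partial_\theta M-\tanh\Lambda\,\partial_\theta\Lambda$. Inserting this in (\ref{ev.1}) and using $\sinh^2\Lambda\le K$, we get (\ref{ev.4}).
\end{proof}

We verify (\ref{ev.2}) and (\ref{ev.3}) in two zones, assuming (A4) or (A6).

\emph{Below the top.} Here we consider the situation of Proposition \ref{reg} in a slightly smaller domain, or that of Proposition \ref{crit} with $E$ below a fixed negative number. The remainders in $h\Lambda$ and $h\Theta$ are $\CO(h^2)$ and holomorphic in polydiscs of radius at least $h$. By the Cauchy inequalities, $h\Lambda$ and $h\Theta$ have bounded derivatives in $(E,\eps)$ up to order two, and $h\partial_E\Theta\ge1/C$. Taking the parities into account, we have $h\partial_\eps\Theta=\CO(\eps)$ and
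\begin{equation}\label{ev.5}
h\partial_\eps\Lambda=A(E)+\CO(h+\eps^2),\qquad h\partial_E\Lambda=\CO(\eps),\qquad h\partial_E^2\Lambda=\CO(1).
\end{equation}
In the coordinates $(\theta,\eps)$ it follows that
\begin{equation}\label{ev.6}
\partial_\theta E,\ \partial_\theta^2E=\CO(h),\qquad\partial_\eps E=\CO(\eps).
\end{equation}
Now (\ref{ev.5}) and (\ref{ev.6}) imply (\ref{ev.2}).

The function $K$ is even in $\eps$, and it is exponentially small together with its derivatives. Since $K\ge0$, Taylor's formula gives $(\partial_\theta K)^2\le CK\sup(K+|\partial_\theta^2K|)$. This proves (\ref{ev.3}), with an exponentially small constant in place of $\frac1{10}$. By (\ref{ev.1}) and (\ref{ev.4}), $\eps$ and $\theta$ are exponentially small at every real zero in this zone, and so is $\vartheta$.

\emph{Near the top.} Let $|E|\le4\delta$ and $|\eps|\le\delta$, with $\delta$ small. By (\ref{cr.1}) we may use the coordinates $(J,\eps)$. Put $L=\log(1/(|J|+h))$, which is large. The remainder in Proposition \ref{crit}(e) is holomorphic for $|\im J|<\pi h/4$ and for $\eps$ in a fixed disc. For real $t$,
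\[
(\log\Gamma)'(\tfrac12+it)=\log(1+|t|)+\CO(1),\qquad(\log\Gamma)''(\tfrac12+it)=\CO(1).
\]
Since $\Theta=-\im\log Z$ is even in $\eps$, we obtain
\[
h\partial_J\Theta=-L/\pi+\CO(1),\qquad h^2\partial_J^2\Theta=\CO(1),\qquad h\partial_\eps\Theta=\CO(\eps).
\]
In particular $h\partial_E\Theta\ge1/C$. In the coordinates $(\theta,\eps)$,
\begin{equation}\label{ev.7}
\partial_\theta J,\ \partial_\theta^2J=\CO(h/L),\qquad\partial_\eps J=\CO(\eps).
\end{equation}
So (\ref{ev.6}) holds again. As (\ref{ev.5}) holds by (a), we get (\ref{ev.2}). By (b), $h\log K$ is holomorphic and bounded in a fixed domain, and it is even in $\eps$. Hence
\begin{equation}\label{ev.8}
\partial_\theta M=\CO\Big(\frac K{(1+K)L}\Big),\qquad\partial_\theta^2M=\CO(1/L),\qquad h\partial_\eps M=\CO(\eps).
\end{equation}
This gives (\ref{ev.3}) if $\delta$ is small enough.

\subsection{Proof of Theorem \ref{th1}}

We take $C$ large, and then $c$ so that $\Omega$ lies in $\sigma<c_3\rho/2$. When $s=\infty$, $c_0$ is arbitrary, and hence so is $c$. Define $\widetilde I$ and $\widetilde J$ by
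\[
\widetilde I=\tfrac h2(\Theta-i\Lambda),\qquad \tfrac14e^{-2\widetilde J/h}=K\big(1+(1+K)^{1/2}\big)^{-2}.
\]
Proposition \ref{reg} gives $\widetilde I=I+\CO(h^2)$ and $\widetilde J=J+\CO(h^2)$. By the addition formulas, $f/(1+(1+K)^{1/2})$ equals (\ref{int.2}). Since $NK\ne0$, this proves (i).

The first derivatives of $\widetilde I$ are bounded, $\re\partial_E\widetilde I\ge1/C$, and $\widetilde I(E,0)$ is real for real $E$. So $\widetilde E_n(\eps)=\widetilde E_n(0)+\CO(\eps)$ is well defined, and the real parts of these points are at least $h/C$ apart. Moreover
\[
|\cot(\widetilde I/h)|\gtrsim\min\big(1,h^{-1}\mathrm{dist}(E,\{\widetilde E_n\})\big),
\]
which exceeds $|e^{-\widetilde J/h}|$ outside the discs $D_n$. The same holds for $\widetilde I^\dagger$ outside the conjugate discs. Outside all these discs, the first term of (\ref{int.2}) therefore dominates the second. Rouch\'e's theorem and (\ref{int.1}) give (ii).

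At a real point of $D_n$ we have $\Theta=(2n+1)\pi+o(1)$. So the real eigenvalues of the $n$-th pair are the zeros of $f$ in the $n$-th cell, and Lemma \ref{cell} applies. We have seen that $\eps$, $\theta$ and $\vartheta$ are exponentially small at these zeros. Thus the threshold exists, and (\ref{int.3}) follows from (\ref{ev.4}) and (\ref{ev.5}). \qed

\subsection{Proof of Theorem \ref{th3}}

Fix $\delta$ as required near the top, and then $\eps_0\ll\delta$. We normalize $\Theta$ by $h\Theta=I+I^\dagger+\CO(h^2)$ near $E_{\min}$.

At a real zero of $f$ near $E_{\min}$, $\eps$ and $\theta$ are exponentially small, so $I/\pi h=n+\frac12+o(1)$. If $n<0$, then $E<E_{\min}$ and $E$ is not an eigenvalue. If $n\ge0$, then $K\ne0$ by Proposition \ref{crit}(c), which also gives $K>0$ on these cells for $\eps=0$. Away from $E_{\min}$, $K\neq0$ by (b). The real eigenvalues below $3\delta$ are therefore the zeros of $f$ in the cells with $n\ge0$, with the same multiplicities, and Lemma \ref{cell} applies to these cells. For $\eps=0$, the zeros in the $n$-th cell are $\lambda_{2n}$ and $\lambda_{2n+1}$.

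We now use the theorem of \cite{BM}. It states, under (A1), that if $\{V_0\le E_1\}$ is an interval near which $V_0$ and $W$ are analytic, with $V_0<E_1$ inside and $V_0'\ne0$ at the ends, then the spectrum of $P_\eps$ in a fixed disc around $E_1$ is real for small $h$ and $\eps$. We apply it with $E_1=2\delta$.

Choose an integer $n_1$ such that the solution $E(\eps)$ of $\Theta=2\pi n_1$ is $2\delta+\CO(h+\eps^2)$. At this point $f>0$. By \cite{BM} and (\ref{int.1}), the line $\re E=E(\eps)$ thus contains no eigenvalue. To its left there are exactly $2n_1$ eigenvalues for every $\eps\in[0,\eps_0]$, and they move continuously. By Lemma \ref{cell}, a real eigenvalue of multiplicity $m$ at $\eps'>0$ is the limit of $m$ real eigenvalues as $\eps\uparrow\eps'$. It cannot also be the limit of a non-real one. So an eigenvalue which has left the real axis does not return, and the alternative in the theorem follows.

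In the $n$-th cell at $\eps=\eps_0$ we have
\[
h|\Lambda|\ge\eps_0/C',\qquad h\log K\le C'\big(\max(\lambda_{2n},0)+\eps_0^2+h\big).
\]
If $\lambda_{2n}\le\eps_0/C$, then (\ref{ev.1}) has no solution there, and the second case occurs.

To prove (\ref{int.5}), we argue along sequences $h\to0$, $n=n(h)$. At $(E_n,\eps_n)$, Proposition \ref{crit} and the oddness of $h\Lambda-B$ give
\[
h\Lambda=(1+\CO(h^2))B,\qquad K^{1/2}=(1+o(1))g_ne^{-J/h}.
\]
If $K\to\infty$, then (\ref{ev.4}) gives $|\Lambda|=\frac12\log K+\CO(1)$, which implies (\ref{int.5}). If $K$ stays bounded, it is enough to show that $\vartheta\to0$. We know this below the top. Near the top, $\Lambda$ is bounded, so $\eps_n=\CO(h)$. Also $J\ge-Ch$, so along a subsequence either $K\to0$ or $L\to\infty$. In both cases $\vartheta\to0$, by (\ref{ev.2}) and (\ref{ev.8}).

For (\ref{int.6}), let $\Psi(J)=h\arsinh(g_ne^{-J/h})$, so that $|\Psi'|\le\min(1,\Psi/h)$. By (\ref{ev.6}),
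\[
B(E_n,\eps_n)=\eps_n\big(A(\lambda_{2n})+\CO(h+\eps_n^2)\big).
\]
It remains to show that $\Psi$ changes by $o(\Psi)+\CO(\eps_n^2)$ when $J(E_n,\eps_n)$ is replaced by $J(\lambda_{2n},0)$. We may assume that $\lambda_{2n}$ has a limit. If the limit is negative, the two points are exponentially close. So are the two values of $J$, which is holomorphic and bounded within distance $h^2$ of them. Otherwise (\ref{ev.7}) shows that the two values differ by $\CO(h/L+\eps_n^2)$, with $L$ evaluated at $(\lambda_{2n},0)$. If the limit is $0$, then $L\to\infty$. If it is positive, then $\Psi\ge1/C$. This proves (\ref{int.6}).

Finally, fix $\eps>0$. By (\ref{ev.1}), a real eigenvalue below $3\delta$ satisfies $J+|B|\le\CO(h)$. Conversely, a cell contains a zero of $f$ as soon as $J+|B|\le-Ch$ at its centre. The centres are $\CO(h)$ apart, and $\partial_E(J+|B|)\le-1/C$ near the top. So the lowest real eigenvalue is $E_*(\eps)+\CO(h)$, and (\ref{int.7}) follows from (\ref{cr.1}). \qed

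\section{The return of real eigenvalues}\label{op}

\subsection{Proof of Theorem \ref{th2}(i)}

Choose $x_1<\alpha_0$ and $x_2\in\,]\beta_0,0[$ such that $W$ keeps its sign on $[x_1,x_2]$. By (A4) there is an interval $X_1\Subset\,]\alpha_0,\beta_0[$ on which $|W|\ge1/C$. Let $v$ be a normalized eigenfunction with real eigenvalue $E$, where $|E-E_0|\le\delta$ and $\delta$ is small. The eigenspace is one-dimensional, so $|v|$ is even by $\PT$-symmetry. Agmon's identity
\[
\int|h(e^{\phi/h}v)'|^2dx+\int(V_0-E-\phi'^2)e^{2\phi/h}|v|^2dx=0
\]
does not involve $\eps W$ (cf. \cite[Section 2]{BBMRS}). Hence, for each $\eta>0$, $v$ and $v'$ are exponentially small on $\{V_0\ge E+\eta\}$, uniformly in $\eps$. In particular, with a fixed $C_0$,
\begin{equation}\label{op.1}
|\eps|\int_{x_1}^{x_2}|W||v|^2dx=h^2\Big|\big[\im(v'\bar v)\big]_{x_1}^{x_2}\Big|\le e^{-1/C_0h}.
\end{equation}
It also follows that $|v(x)|\ge1/C$ at some $x<0$ with $V_0(x)\le E+\eta$. By (\ref{st.6}), on $X_1$ we then have
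\[
|v|+|hv'|\ge h^Ce^{-C(\sqrt\eta+|\eps|)/h}.
\]
The equation gives $\|hv'\|_{L^2(X_1)}\le C\|v\|_{L^2(X_1)}$, so $\|v\|_{L^2(X_1)}$ has a lower bound of the same form. For small $\eta$ and $\eps_0$, and $h\le|\eps|\le\eps_0$, this contradicts (\ref{op.1}). \qed

\subsection{Proof of Theorem \ref{th2}(ii)}

We may assume that $A=A(E_0)>0$. Let $\mathcal B$ be a small open neighborhood of $0$ in $\mathcal X_s$, in which the perturbed potentials satisfy (A1)--(A4). For a point of $\mathcal B$, let $F(h,\eps)$ be the value at $E=E_0$ of the function $F$ of Section \ref{qc}. It is real, and continuous in $\eps$ and in the perturbation.

By Proposition \ref{reg}, for $\eps=h$ we have $\Lambda\to A\ne0$ and $K\to0$ as $h\to0$, where $A$ now refers to the perturbed pair. So $F(h,h)>0$ for small $h$, by (\ref{qc.3}). The sets
\[
\mathcal B_j=\{(v,w)\in\mathcal B;\ F(h,\hat\eps(h))<0\text{ for some }h<1/j\}
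\]
are open. We shall prove that they are dense. The theorem then follows from Baire's theorem and the intermediate value theorem in $\eps$.

\emph{Reduction to analytic potentials.} Let $\chi$ be an even cutoff of Gevrey order less than $s$, supported in $X$ and equal to $1$ near $[x_\ell,-x_\ell]$. Let $\psi_t$ be the convolution of $\psi=\chi(V_0+v)$ with a normalized Gaussian of variance $t$. The norm (\ref{int.4}) is submultiplicative, and $\|\psi_t-\psi\|\to0$ as $t\to0$ by dominated convergence. For $s=\infty$, $\psi_t\to\psi$ in $C^\infty$. Adding $\chi(\psi_t-\psi)$ to $v$ makes $V_0+v$ analytic near $[x_\ell,-x_\ell]$, and we treat $w$ in the same way.

It is thus enough to approximate such an analytic pair, which we call $(V_0,W)$ again. Section \ref{st} applies to it with $s=1$. In particular (\ref{st.3}) holds for the true solutions, in a fixed complex neighborhood of any given compact subinterval of the well.

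\emph{Levels.} Let $\eps=\hat\eps(h)$, so that $\eps\to0$ and $\eps/h\to\infty$. Put
\[
G(x)=\frac12\int_{\alpha_0}^xW(E_0-V_0)^{-1/2}dy .
\]
Then $\im\varphi(x)=-\eps G(x)+\CO(\eps^2)$ and $\im I=-\eps A/2+\CO(\eps^2)$. Say that a solution has \emph{level} $l$ if it is a multiple of $w_++bw_-$ with $|b|=e^{2\eps(l+o(1))/h}$. In that case
\begin{equation}\label{op.2}
|bw_-(x)/w_+(x)|=e^{2\eps(l-G(x)+o(1))/h}.
\end{equation}
For a solution $U$ we have $b=-[U,w_+]/[U,w_-]$. So $u$ has level $0$, by (\ref{st.4}). By (\ref{st.5}), the solution $u_1$ with $(u_1,hu_1')(0)=(1,-1)$ has level $A/2$.

Suppose that a small function $p$, supported in the left well, turns $u$ into a multiple of $u_1$ when it is added to $Q$. Add $\re p(x)+\re p(-x)$ to $V_0$, and $(\im p(x)-\im p(-x))/\eps$ to $W$. For the new pair, $F=2h\re(u'(0)\overline{u(0)})<0$. It remains to find such a $p$ with $p/\eps\to0$, in the norm (\ref{int.4}) or in $C^\infty$.

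\emph{Gluing.} Let $U_j=w_++b_jw_-$, $j=0,1$, have levels at most $G-c_*$ on a compact interval $X_1$ of the well, with $c_*>0$. Let $\chi$ be a function of Gevrey order less than $s$ which goes from $0$ to $1$ in the interior of $X_1$. Then $U=U_0+\chi(U_1-U_0)$ solves $h^2U''=(Q+p)U$, where
\begin{equation}\label{op.3}
p=\frac{(b_1-b_0)(h^2\chi''w_-+2h^2\chi'w_-')/w_+}{1+(b_0+\chi(b_1-b_0))w_-/w_+}
\end{equation}
on $X_1$, and $p=0$ elsewhere.

Suppose that $s<\infty$, and put $r=h^{1-1/s}$. By (\ref{st.3}) and (\ref{op.2}), the functions $b_jw_-/w_+$ and $b_jhw_-'/w_+$ are holomorphic and $\CO(e^{(Cr-c_*\eps)/h})$ within distance $r$ of $X_1$. By the Cauchy inequalities, their norms (\ref{int.4}) on $X_1$ exceed this bound at most by the factor
\[
\sum_kr^{-k}k!^{1-s}\le2\exp\big((s-1)(2/r)^{1/(s-1)}\big)=2e^{Cr/h}.
\]
Here $C$ depends only on $s$ and on $\max(E_0-V_0)$. Since $\eps=C_1r$, these norms are $\CO(e^{-h^{-1/s}})$ once $C_1$ is large in terms of $C$ and $c_*$. The norm is submultiplicative, so the denominator in (\ref{op.3}) is invertible and $\|p\|=\CO(e^{-h^{-1/s}})$.

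If $s=\infty$, we use the Cauchy inequalities with $r=h$. They give $p^{(k)}=\CO(h^{-k}e^{-c_*\eps/h})=\CO(h^\infty)$ for every $k$. In both cases $p/\eps\to0$.

Exchanging the roles of $w_+$ and $w_-$, we can glue in the same way multiples of two solutions whose levels are at least $G+c_*$ on $X_1$. In short, we can pass from one level to another near any point $x$ at which both lie strictly on the same side of $G(x)$.

\emph{Conclusion.} The function $G$ goes from $0$ at $\alpha_0$ to $A/2$ at $\beta_0$. If it takes a value outside $[0,A/2]$, a single gluing there takes $u$ to a multiple of $u_1$. Otherwise, choose $x_1<x_2$ in an open subinterval of the well on which $W<0$. Then
\[
0<G(x_2)<l<G(x_1)<A/2,\qquad l=\tfrac12\big(G(x_1)+G(x_2)\big).
\]
Near $x_1$ we pass from $u$ to a solution of level $l$, both levels being below $G$. Near $x_2$ we pass from that solution to a multiple of $u_1$, both levels being above $G$.

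The intervals, $l$ and $c_*$ can be chosen once for the original pair $(V_0,W)$. They then serve for all of $\mathcal B$ if $\mathcal B$ is small, because $G$ and $A$ depend continuously on the potentials. Hence $C_1$ does not depend on the point of $\mathcal B$, and each $\mathcal B_j$ is dense. \qed

\end{document}
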